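\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Iwasawa $\lambda$ invariant and a count of Kummer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's formula for the Iwasawa $\lambda$ invariant in
terms of generalized Bockstein maps, whose values are Massey products. The proof
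counts the Kummer classes of one finite layer in two ways, by a long exact
sequence and by Dirichlet's unit theorem. It uses no Iwasawa cohomology, no
spectral sequence and no bound on cohomological dimension. The count gives the
$p$-rank of the $S$-class group in every layer of every $\Z_p$-extension,
including $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Fix a prime $p$, a number field $K$ and a $\Z_p$-extension
$K=K_0\subset K_1\subset\cdots\subset K_\infty$. Write $S$ for the set of primes
above $p$, and let
\[
X_{cs}=\varprojlim \Cl_S(K_l)[p^\infty]
\]
be the limit of the $p$-parts of the $S$-class groups under the norm maps. Its
Iwasawa invariants are denoted by $\mu_{cs}$ and $\lambda_{cs}$. Qi \cite{Qi}
showed that in a basic case they are determined by the first nonzero map in a
sequence $\Psi^{(0)},\Psi^{(1)},\dots$ of generalized Bockstein maps. From this
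he derived generalizations of two criteria for $\lambda\geq2$, due to Gold
\cite{Gold} and to McCallum and Sharifi \cite{MS}. Our aim is a simpler proof of
Qi's theorem.

Sharifi \cite{Sh} described graded pieces of Iwasawa modules by Massey products.
Lam, Liu, Sharifi, Wake and Wang \cite{LLSWW} introduced the maps $\Psi^{(n)}$.
For groups of finite cohomological dimension, they used a descent spectral
sequence to identify the cokernels of these maps with the graded pieces of the
top Iwasawa cohomology group. Qi's proof combines that theorem with Nakayama's
lemma and with the inverse limit of the class group and Brauer group sequences
for $H^2$ of all the layers. Ray and Sujatha \cite{RS} extend the criterion for
$\mu=0$ to fine Selmer groups, again through Iwasawa cohomology and
\cite{LLSWW}.

We study the source of $\Psi^{(n)}$ instead of its target. The source is a first
cohomology group with finite coefficients, and Kummer theory computes it when $n$
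is a power of $p$. So the theorem of \cite{LLSWW}, Iwasawa cohomology, the bound
$\mathrm{cd}_p\leq2$ and the Brauer groups of the layers all drop out. In
exchange we use the unit theorem and the surjectivity of the norm on class
groups. A second cohomology group is computed only once, over $K$, to interpret
the hypothesis of the theorem.

The individual devices are familiar. The augmentation filtration of
$\F_p[\Z/p^l\Z]$ is a standard way to study the cohomology of cyclic covers; see
Papadima and Suciu \cite{PS} and Liu, Maxim and Wang \cite{LMW}. Schaefer and
Stubley \cite{SS} use $H^1$ of similar unipotent modules to study class groups of
Kummer extensions. Comparing Kummer classes with unit ranks along a tower goes
back to Iwasawa \cite{Iw}. What we add is the observation that this comparison,
made at a finite layer, already proves Qi's theorem.

\subsection{The strategy and notations}
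Let $K_S$ be the maximal extension of $K$ unramified outside $p$ and the
archimedean places. For a finite extension $L$ of $K$ inside $K_S$, put
$G_{L,S}=\Gal(K_S/L)$, and let $\OO_{L,S}=\OO_L[1/p]$, with class group
$\Cl_S(L)$. Let $r(L)$ be the number of archimedean places of $L$ and $s(L)$ the
number of primes above $p$, so that $s(K)=\#S$. All dimensions are over $\F_p$.
Define
\[
\delta(L)=\dim \Cl_S(L)/p+s(L)-1\ \geq 0,
\qquad
e(L)=\dim H^1(G_{L,S},\mu_p)-\dim H^0(G_{L,S},\mu_p).
\]
The argument has three steps.
\begin{enumerate}
\item \textit{The number $e(K_l)$ and the generalized Bockstein maps.}

Shapiro's lemma and the long exact sequence give
\[
e(K_l)=p^l e(K)-\sum_{n<p^l}\dim\Ima\Psi^{(n)}.
\]
\item \textit{The number $e(K_l)$ and the class group.}

Kummer theory and the unit theorem give $e(L)=r(L)+\delta(L)$.
\item \textit{The class group and $\lambda_{cs}$.}

Since $r(K_l)=p^lr(K)$, the archimedean terms cancel. What remains is a formula
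for $\delta(K_l)$, in which we let $l$ grow.
\end{enumerate}

\subsection{Main theorem and corollaries}
The maps $\Psi^{(n)}$, which take values in $H^2(G_{K,S},\mu_p)$, are defined in
Section~\ref{sec:bock}. The following is \cite[Theorem 1]{Qi}.

\begin{theorem}[Qi]\label{main}
Let $p$ be odd. Suppose that every prime of $S$ is totally ramified in
$K_\infty/K$ and that $H^2(G_{K,S},\mu_p)\cong\F_p$. Then $\mu_{cs}=0$ if and
only if some $\Psi^{(n)}$ is nonzero. If this holds and $X_{cs}$ has no torsion
element, then
\[
\lambda_{cs}=\min\{n\mid\Psi^{(n)}\neq0\}-\#S+1 .
\]
\end{theorem}

\begin{remark}
Qi assumes the absence of torsion for both assertions; the first does not need
it. That $p$ is odd is a standing convention in \cite[Section 4]{Qi}, and it
cannot be dropped (Section~\ref{sec:two}).
\end{remark}

We obtain Theorem~\ref{main} from an identity that has no hypotheses.

\begin{theorem}\label{layers}
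Let $p$ be any prime and $K_\infty/K$ any $\Z_p$-extension. Put
$c_n=\delta(K)-\dim\Ima\Psi^{(n)}$. Then $c_0\geq c_1\geq\cdots\geq0$, and for
every $l\geq 0$,
\[
\delta(K_l)=c_0+c_1+\cdots+c_{p^l-1}.
\]
\end{theorem}

\begin{corollary}\label{limit}
With $s_\infty=\lim_l s(K_l)$, we have
\[
\dim X_{cs}/p+s_\infty-1=\sum_{n\geq0}c_n ,
\]
where both sides may be infinite.
\end{corollary}

\begin{remark}
For odd $p$, fact (c) of Section~\ref{sec:nt} gives
$c_n=\dim\coker\Psi^{(n)}$. The corollary then agrees with what one gets from
\cite[Theorem A]{LLSWW}, and only the proof is new. For $p=2$ and $K$ with a real
place, $G_{K,S}$ has infinite cohomological dimension and that theorem does not
apply.
\end{remark}

The same count proves Qi's version of Theorem~\ref{main} for eigenspaces
(Theorem~\ref{eigen}).

\subsection{Structure of the paper}
Section~\ref{sec:bock} defines the generalized Bockstein maps and shows that
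their images increase. Section~\ref{sec:size} carries out step (1).
Section~\ref{sec:nt} carries out steps (2) and (3), which completes the proof of
Theorem~\ref{main}, and then turns to eigenspaces. Section~\ref{sec:ex} contains
examples.

\section{Generalized Bockstein map and Massey product}\label{sec:bock}

\subsection{Generalized Bockstein map}
Let $G$ be a profinite group with a continuous surjection $\chi\colon G\to\Z_p$,
and let $T$ be a finite discrete $\F_p[G]$-module. Put $\Gamma=G/\ker\chi$, and
let $\sigma\in\Gamma$ be the element with $\chi(\sigma)=1$. Then
$\Omega=\F_p[[\Gamma]]$ equals $\F_p[[x]]$ with $x=\sigma-1$, and its
augmentation ideal is $I=(x)$. For $n\geq0$ let
\[
T_n=\Omega/I^n\otimes_{\F_p}T
\]
with the diagonal action of $G$. Thus $T_0=0$ and $T_1=T$. Since $G$ acts
trivially on $I^n/I^{n+1}=\F_p\,x^n$, there is an exact sequence of finite
$G$-modules
\begin{equation}\label{ses}
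0\longrightarrow T\xrightarrow{\ t\mapsto x^n\otimes t\ }T_{n+1}
\longrightarrow T_n\longrightarrow0 .
\end{equation}
Its connecting homomorphism
\[
\Psi^{(n)}\colon H^1(G,T_n)\longrightarrow H^2(G,T)
\]
is the \emph{generalized Bockstein map} of \cite{LLSWW,Qi}, with $I^n/I^{n+1}$
identified with $\F_p$ through $x^n$. In particular $\Psi^{(0)}=0$.

\begin{lemma}\label{mono}
For every $n\geq0$ we have $\Ima\Psi^{(n)}\subseteq\Ima\Psi^{(n+1)}$.
\end{lemma}

\begin{proof}
Multiplication by $x$ commutes with $G$, so we have a commutative diagram of
$G$-modules
\[
\begin{tikzcd}
0\arrow[r]&T\arrow[r,"x^n"]\arrow[d,equal]&T_{n+1}\arrow[r]\arrow[d,"x"]
 &T_n\arrow[r]\arrow[d,"x"]&0\\
0\arrow[r]&T\arrow[r,"x^{n+1}"]&T_{n+2}\arrow[r]&T_{n+1}\arrow[r]&0.
\end{tikzcd}
\]
By naturality of connecting maps, $\Psi^{(n)}(f)=\Psi^{(n+1)}(xf)$.
\end{proof}

The last identity also appears, for another purpose, in \cite[Section 3]{Qi}.

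\subsection{Massey product}
This subsection only explains the terminology and is not used in the proofs. An
element $g\in G$ acts on $\Omega$ as multiplication by $(1+x)^{\chi(g)}$. Let
$f=\sum_{i<n}x^i\otimes\psi_i$ be a $1$-cocycle with values in $T_n$. Lifting it
to $T_{n+1}$ by the same expression and taking the coboundary gives
\[
\Psi^{(n)}(f)=\Big[\sum_{i=1}^n\binom{\chi}{i}\cup\psi_{n-i}\Big].
\]
This class is the $(n+1)$-fold Massey product $(\chi,\dots,\chi,\psi_0)$ for the
proper defining system given by $f$, in the sense of \cite{Sh,LLSWW}. So
$\Psi^{(n)}=0$ means that all these Massey products vanish.

\section{Size of $H^1$}\label{sec:size}

Keep the notation of Section~\ref{sec:bock}. Write
$e(G,M)=\dim H^1(G,M)-\dim H^0(G,M)$ when both groups are finite, and let
$U_l=\chi^{-1}(p^l\Z_p)$.

\begin{lemma}\label{count}
Suppose that $H^1(G,T)$ is finite. Then for every $l\geq0$,
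\[
e(U_l,T)=p^l\,e(G,T)-\sum_{n=0}^{p^l-1}\dim\Ima\Psi^{(n)}.
\]
\end{lemma}

\begin{proof}
The long exact sequence of \eqref{ses} begins
\begin{multline*}
0\to H^0(G,T)\to H^0(G,T_{n+1})\to H^0(G,T_n)\\
\to H^1(G,T)\to H^1(G,T_{n+1})\to H^1(G,T_n)\to\Ima\Psi^{(n)}\to0 .
\end{multline*}
By induction on $n$, all its terms are finite. The alternating sum of their
dimensions is zero, so
\[
e(G,T_{n+1})-e(G,T_n)=e(G,T)-\dim\Ima\Psi^{(n)} .
\]
Summing over $0\leq n<p^l$ shows that the right side of the asserted formula is
$e(G,T_{p^l})$.

In characteristic $p$ we have $x^{p^l}=\sigma^{p^l}-1$, so
$T_{p^l}=\F_p[G/U_l]\otimes T$. The map $g\otimes t\mapsto gU_l\otimes gt$
identifies the induced module $\F_p[G]\otimes_{\F_p[U_l]}T$ with this module.
As $U_l$ is open, Shapiro's lemma \cite[(1.6.4)]{NSW} gives
$H^i(G,T_{p^l})\cong H^i(U_l,T)$ for all $i$. Hence $e(G,T_{p^l})=e(U_l,T)$.
\end{proof}

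\section{Applications to number theory}\label{sec:nt}

Besides Kummer theory and the unit theorem, we use three textbook facts.
\begin{enumerate}
\item[(a)] The extension $K_\infty/K$ is unramified outside $p$, and archimedean
places split completely in it. For large $l$ some prime is totally ramified in
$K_{l+1}/K_l$, so the norm $\Cl(K_{l+1})\to\Cl(K_l)$ is surjective
\cite[Proposition 13.2, Lemma 13.3, Theorem 10.1]{Wa}.
\item[(b)] The module $X_{cs}$, a quotient of $\varprojlim\Cl(K_l)[p^\infty]$, is
finitely generated and torsion over $\Z_p[[\Gal(K_\infty/K)]]$. Such a module $Y$
has $\mu(Y)=0$ if and only if $Y/p$ is finite, and then $Y$ is the direct sum of
$\Z_p^{\lambda(Y)}$ and a finite group \cite[\S\S13.2--13.3]{Wa}.
\item[(c)] For odd $p$ there is a natural exact sequence
\[
0\to\Cl_S(K)/p\to H^2(G_{K,S},\mu_p)\to\Br(\OO_{K,S})[p]\to0,
\]
and the local invariants identify $\Br(\OO_{K,S})[p]$ with the sum-zero
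hyperplane in $\F_p^{S}$ (this is the Kummer sequence combined with
\cite[(8.3.11)]{NSW}). Thus $\dim H^2(G_{K,S},\mu_p)=\delta(K)$.
\end{enumerate}
Fact (c) concerns the base field alone, and it is not needed for
Theorem~\ref{layers} or Corollary~\ref{limit}.

From now on $G=G_{K,S}$, $T=\mu_p$, and $\chi$ is the composite
$G\to\Gal(K_\infty/K)\cong\Z_p$. Then $U_l=G_{K_l,S}$ and $e(U_l,T)=e(K_l)$.

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{lemma}\label{kummer}
For every finite extension $L$ of $K$ inside $K_S$, the group
$H^1(G_{L,S},\mu_p)$ is finite and $e(L)=r(L)+\delta(L)$.
\end{lemma}

\begin{proof}
Let $V=L^\times\cap K_S^{\times p}$. Since $\mu_p\subset K_S$, Kummer theory and
inflation-restriction give $H^1(G_{L,S},\mu_p)\cong V/L^{\times p}$. The extension
$L(\mu_p,a^{1/p})/L$ is unramified at a prime $v\nmid p$ exactly when
$p\mid v(a)$. So $V$ consists of the $a\in L^\times$ with
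$a\OO_{L,S}=\mathfrak a^p$ for some fractional ideal $\mathfrak a$, and
$a\mapsto[\mathfrak a]$ gives the usual exact sequence
\[
0\to\OO_{L,S}^\times/p\to V/L^{\times p}\to\Cl_S(L)[p]\to0 .
\]
By the unit theorem, $\OO_{L,S}^\times$ is the product of the cyclic group of
roots of unity of $L$ and a free group of rank $r(L)+s(L)-1$. The first term
therefore has dimension $\dim\mu_p(L)+r(L)+s(L)-1$. The last has dimension
$\dim\Cl_S(L)/p$, because $\Cl_S(L)$ is finite. Finally,
$H^0(G_{L,S},\mu_p)=\mu_p(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{layers}]
Lemmas~\ref{count} and~\ref{kummer} give
\[
r(K_l)+\delta(K_l)=p^l\big(r(K)+\delta(K)\big)-\sum_{n<p^l}\dim\Ima\Psi^{(n)} .
\]
By (a) we have $r(K_l)=p^lr(K)$, so $\delta(K_l)=\sum_{n<p^l}c_n$. The integers
$c_n$ are nonincreasing by Lemma~\ref{mono}. If one of them were negative, these
sums would tend to $-\infty$, contradicting $\delta(K_l)\geq0$.
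\end{proof}

\begin{proof}[Proof of Corollary~\ref{limit}]
Inverse limits are exact on finite groups, so
$X_{cs}/p=\varprojlim\Cl_S(K_l)/p$. By (a) the transition maps are surjective for
large $l$. Hence $\dim X_{cs}/p=\lim_l\dim\Cl_S(K_l)/p$. Now let $l\to\infty$ in
Theorem~\ref{layers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=\min\{n\mid\Psi^{(n)}\neq0\}$, with $m=\infty$ if all $\Psi^{(n)}$ vanish.
By (c), the hypothesis on $H^2$ says that $\delta(K)=1$. So $c_n=1$ for $n<m$,
and $c_n=0$ for $n\geq m$ because the $c_n$ are nonincreasing and nonnegative.
Total ramification gives $s_\infty=\#S$. Corollary~\ref{limit} now reads
\begin{equation}\label{final}
\dim X_{cs}/p=m-\#S+1 .
\end{equation}
By (b), the left side is finite exactly when $\mu_{cs}=0$. In that case it equals
$\lambda_{cs}$ if $X_{cs}$ has no torsion element.
\end{proof}

\begin{remark}
If $\mu_{cs}=0$ and torsion is allowed, \eqref{final} gives
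$\lambda_{cs}+\dim X_{cs}[p]=m-\#S+1$. The torsion subgroup is then a finite
submodule, so the theorem also holds if ``no torsion element'' is read as ``no
nonzero finite submodule''.
\end{remark}

\subsection{Eigenspaces}
Let $K/k$ be abelian with group $\Delta$ of order prime to $p$. Suppose that
$K_\infty/k$ is Galois with group $\Delta\times\Gamma$, where
$\Gamma=\Gal(K_\infty/K)$. The group $\mathscr G=\Gal(K_S/k)$ acts on $\mu_p$, and
on $\Omega$ through its projection to $\Gamma$. Then \eqref{ses} is a sequence of
$\mathscr G$-modules. Hence $\Delta=\mathscr G/G$ acts on its $G$-cohomology, and
$\Psi^{(n)}$ is $\Delta$-linear. Let $\varepsilon_\omega\in\Z_p[\Delta]$ be the
idempotent of a character $\omega\colon\Delta\to\Z_p^\times$.

\begin{theorem}[{Qi \cite[Section 4]{Qi}}]\label{eigen}
Let $p$ be odd. Suppose that every prime of $S$ is totally ramified in
$K_\infty/K$ and that $\varepsilon_\omega H^2(G_{K,S},\mu_p)\cong\F_p$. Then
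$\mu(\varepsilon_\omega X_{cs})=0$ if and only if some
$\varepsilon_\omega\Psi^{(n)}$ is nonzero. If this holds and
$\varepsilon_\omega X_{cs}$ has no torsion element, then
\[
\lambda(\varepsilon_\omega X_{cs})
=\min\{n\mid\varepsilon_\omega\Psi^{(n)}\neq0\}
-\dim\varepsilon_\omega\Br(\OO_{K,S})[p].
\]
\end{theorem}

\begin{proof}
Let $\Delta$ act on $L=K_l$ through $\Delta\times\{1\}$. The exact sequences and
norm maps used above are $\Delta$-linear. So is Shapiro's isomorphism: it is
restriction to $U_l$ followed by taking the coefficient of the trivial coset in
$\F_p[G/U_l]$, and $\Delta\times\{1\}$ fixes that group ring.

We may therefore replace $\dim M$ everywhere by $\dim\varepsilon_\omega M$, which
is again additive in exact sequences. Replace $r(L)$, $s(L)$ and the constant $1$
in $\delta(L)$ by the multiplicities $r_\omega(L)$, $s_\omega(L)$ and $1_\omega$
of $\omega$ in the permutation representations on the archimedean places, on the
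primes above $p$, and on one point. The numerical inputs persist:
\begin{enumerate}
\item The group $\varepsilon_\omega\Cl_S(L)[p^\infty]$ is finite, so the kernel
and cokernel of $p$ on it have the same dimension.
\item The logarithmic embedding identifies $\OO_{L,S}^\times\otimes\R$ with the
sum-zero hyperplane in the permutation representation on the places above
$p\infty$. Comparing characters,
$\varepsilon_\omega(\OO_{L,S}^\times\otimes\Z_p)$ has rank
$r_\omega(L)+s_\omega(L)-1_\omega$. Its torsion subgroup is the cyclic group
$\varepsilon_\omega\mu_{p^\infty}(L)$.
\item Archimedean decomposition groups in $\Delta\times\Gamma$ are finite, so
they lie in $\Delta$, and $r_\omega(K_l)=p^lr_\omega(K)$. Total ramification
gives $s_\omega(K_l)=s_\omega(K)$.
\item By (c), $\dim\varepsilon_\omega\Br(\OO_{K,S})[p]=s_\omega(K)-1_\omega$.
\end{enumerate}
The proofs of Sections~\ref{sec:size} and~\ref{sec:proof} now give
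\[
\dim\varepsilon_\omega X_{cs}/p
=\min\{n\mid\varepsilon_\omega\Psi^{(n)}\neq0\}-\big(s_\omega(K)-1_\omega\big),
\]
with $\min\emptyset=\infty$. Apply (b) to $\varepsilon_\omega X_{cs}$.
\end{proof}

\section{Application to concrete examples}\label{sec:ex}

In this section $K_\infty/K$ is the cyclotomic $\Z_p$-extension, and
$m=\min\{n\mid\Psi^{(n)}\neq0\}$.

\subsection{Imaginary quadratic field}
Let $p$ be odd and $K$ imaginary quadratic. The primes above $p$ are then totally
ramified in $K_\infty$. Suppose either that $p$ splits and does not divide the
class number, or that $p$ does not split and $\Cl(K)[p^\infty]$ is cyclic and
nontrivial. These are the cases studied in \cite[Section 5]{Qi}. In the second,
the prime above $p$ has order at most $2$ in $\Cl(K)$. So $\delta(K)=1$ in both,
and Theorem~\ref{layers} gives the $p$-rank at every layer:
\[
\dim\Cl_S(K_l)/p=\min(p^l,m)-\#S+1 .
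\]

\subsection{Cyclotomic field}
Let $p$ be odd, $K=\Q(\mu_p)$ and $k=\Q$. Let $\varepsilon_i$ be the idempotent of
the $i$-th power of the Teichm\"uller character, with $i$ odd, and suppose that
$\varepsilon_i\Cl(K)[p^\infty]$ is cyclic and nontrivial. Each $K_l$ has a single
prime above $p$, which is principal. Hence $\Cl_S(K_l)=\Cl(K_l)$, and (c) gives
$\Br(\OO_{K,S})[p]=0$ and $\varepsilon_iH^2(G_{K,S},\mu_p)\cong\F_p$. The module
$\varepsilon_iX_{cs}$ has $\mu=0$ by \cite{FW} and has no nonzero finite submodule
by \cite[Proposition 13.28]{Wa}. By Theorem~\ref{eigen}, its $\lambda$ invariant
is $\min\{n\mid\varepsilon_i\Psi^{(n)}\neq0\}$.

\subsection{The prime $2$}\label{sec:two}
Take $p=2$ and $K=\Q$. Then
$H^2(G_{\Q,S},\mu_2)\cong\Br(\Z[1/2])[2]\cong\F_2$, but $\delta(\Q)=0$. By
Theorem~\ref{layers} every $\Psi^{(n)}$ vanishes and $X_{cs}=0$. Thus
Theorem~\ref{main} fails for $p=2$.

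Our proof uses the hypothesis on $H^2$ only to obtain $\delta(K)=1$. With that
hypothesis in its place, Theorem~\ref{main} holds for all $p$. For $p=2$ it
applies, for instance, to $K=\Q(\sqrt q)$ with $q\equiv1\pmod 8$ prime, since the
class number is odd and $2$ splits.

\begin{thebibliography}{99}

\bibitem{FW} B. Ferrero and L. C. Washington,
\emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields},
Ann. of Math. (2) \textbf{109} (1979), 377--395.

\bibitem{Gold} R. Gold,
\emph{The nontriviality of certain $\Z_l$-extensions},
J. Number Theory \textbf{6} (1974), 369--373.

\bibitem{Iw} K. Iwasawa,
\emph{On $\Z_l$-extensions of algebraic number fields},
Ann. of Math. (2) \textbf{98} (1973), 246--326.

\bibitem{LLSWW} Y. H. J. Lam, Y. Liu, R. Sharifi, P. Wake and J. Wang,
\emph{Generalized Bockstein maps and Massey products},
Forum Math. Sigma \textbf{11} (2023), Paper No. e5.

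\bibitem{LMW} Y. Liu, L. Maxim and B. Wang,
\emph{Spectral sequences, Massey products and homology of covering spaces},
arXiv:2511.11893.

\bibitem{MS} W. G. McCallum and R. T. Sharifi,
\emph{A cup product in the Galois cohomology of number fields},
Duke Math. J. \textbf{120} (2003), 269--310.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg,
\emph{Cohomology of number fields}, 2nd ed.,
Grundlehren Math. Wiss. 323, Springer, 2008.

\bibitem{PS} S. Papadima and A. I. Suciu,
\emph{The spectral sequence of an equivariant chain complex and homology with
local coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2685--2721.

\bibitem{Qi} P. Qi,
\emph{Iwasawa $\lambda$ invariant and Massey product}, arXiv:2402.06028.

\bibitem{RS} A. Ray and R. Sujatha,
\emph{Massey products and the Iwasawa theory of fine Selmer groups},
arXiv:2508.17156.

\bibitem{SS} K. Schaefer and E. Stubley,
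\emph{Class groups of Kummer extensions via cup products in Galois cohomology},
Trans. Amer. Math. Soc. \textbf{372} (2019), 6927--6980.

\bibitem{Sh} R. T. Sharifi,
\emph{Massey products and ideal class groups},
J. Reine Angew. Math. \textbf{603} (2007), 1--33.

\bibitem{Wa} L. C. Washington,
\emph{Introduction to cyclotomic fields}, 2nd ed.,
Grad. Texts in Math. 83, Springer, 1997.

\end{thebibliography}
\end{document}
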